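\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{How nearly are two fermions a simple boson?\\
Exact Gross-Pitaevskii theory for cold Fermi condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deep in the BEC regime, the dimers of a Fermi gas with a narrow Feshbach resonance are expected to act as elementary bosons. We determine how accurately they do so in the full quantum theory at zero temperature, at any fixed density and for a direct molecular repulsion of any strength. After one rescaling of the field, the two ground-state energy densities agree up to the cube of the dimer size. This holds uniformly in the volume and in the presence of static sources. The order is optimal, and we find its coefficient, which contains a Pauli exchange term and an attractive three-body force. In particular, no difference in static behaviour survives the deep BEC limit. We trace a reported modification of the vortex equation in that limit to a truncation of the action.
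\end{abstract}

\maketitle

\section{Introduction}

A Fermi gas tuned to the BEC side of a Feshbach resonance forms dimers whose size $a$ shrinks as the detuning grows \cite{gurarie}. In this paper we ask to what order in $a$ such a gas can be replaced by a gas of {\it elementary} bosons, and what distinguishes the two at the next order.

Rivers, Steer, Lin, Lee and Weir \cite{rivers} posed this question as a comparison of zero-temperature partition functions, for a narrow resonance with a direct repulsion between molecules. From a derivative expansion of the fermion determinant they found agreement within the Bogoliubov approximation. Beyond it, their main result is an action for two coupled Gross-Pitaevskii (GP) fields, which differs from that of simple bosons even as $a\to0$. Their expansion carries no estimate of its error.

Most other work concerns either mean-field theory or a few particles. Pieri and Strinati \cite{pieri} obtained the GP equation from the Bogoliubov-de Gennes equations, and this limit is rigorous within BCS theory \cite{hainzl}. The closed-channel fraction and the exchange coupling of dimers are known from perturbation theory \cite{duine,gurarie}. The scattering of two dimers has been treated in detail \cite{levinsen}, including a direct molecular interaction \cite{mora}. For the exact many-body problem with a single-channel contact interaction, Goto \cite{goto} has proved stability and the existence of the thermodynamic limit. The low-density energy found there is the binding energy, with an error too large to resolve the interactions between dimers. Reuvers \cite{reuvers} shows that BCS states suffice for Hamiltonians built from collective pair operators, a class that excludes local interactions. Effective Hamiltonians valid uniformly in the volume are known on a fixed lattice \cite{datta}, but those methods need bounded local operators. We know of no earlier controlled comparison of interacting dimers and bosons in the continuum at fixed density.

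Our first result is that the exact energy densities of the Fermi gas and of simple bosons satisfy
\[
|e_{2f}-e_b(\sqrt z)|\le Ca^3 ,
\]
with $C$ independent of the volume. Here $z$ is the closed-channel fraction of one dimer, and $e_b(\sqrt z)$ refers to bosons whose field is multiplied by $\sqrt z$ in every potential and source term. The bosons may be strongly interacting and inhomogeneous. No mean-field, Bogoliubov or derivative expansion is made. One field is therefore enough, both in the limit considered in \cite{rivers} and through the next two orders in $a$.

The main result is the term of order $a^3$, Eq.~(\ref{main}) below. It contains a three-body force, so it marks the order at which a description by bosons with pair potentials ends. We then turn to vortices, and explain why the additional term in the vortex equation of \cite{rivers} is absent. Throughout, the temperature is zero and $\hbar=1$.

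A short guide may help. We join the two gases by a family of Hamiltonians along which the energy is almost constant. The main text derives an exact formula for its rate of change and evaluates it. This requires five estimates on the exact ground state, (\ref{E1})--(\ref{E5}), which are proved in the Appendix. The difficulty lies in making them uniform in both the volume and the ultraviolet cutoff. The two places where we use a mean-field approximation, to interpret the results, are marked as such.

\section{Simple bosons with sources}

We work in a periodic cube of side $L$, regularised by a cubic lattice of spacing $\ell$. Thus $\int dx$ means $\ell^3\sum_x$, $\nabla^2$ is the nearest-neighbour Laplacian, and $|x|$ is the distance on the torus. An overline denotes the average $L^{-3}\int dx$. For a grand canonical Hamiltonian $H_X$, the zero-temperature content of $Z_X={\rm Tr}\,e^{-\beta H_X}$ is the ground-state energy density
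\be
e_X=-\lim_{\beta\to\infty}\frac{\ln Z_X}{\beta L^3}.
\ee

Bosons of mass $M$ and chemical potential $\mu_D$, with density $n_b=b^\dagger b$, have the Hamiltonian
\begin{align}
H_b(\lambda)&=\int dx\,b^\dagger h\,b+\cU(\lambda),\qquad h=-\frac{\nabla^2}{2M}-\mu_D,\label{Hb}\\
\cU(\lambda)&=\int dx\,\big[\lambda(j^*b+jb^\dagger)+\lambda^2Wn_b\big]
+\frac{\lambda^4}{2}\iint dx\,dy\,V(x-y)\,b^\dagger(x)b^\dagger(y)b(y)b(x).\nonumber
\end{align}
Its coherent-state integral is the GP functional integral. The parameter $\lambda$ rescales the field in $\cU$, and we write $e_b(\lambda)$ for the energy density. The complex source $j(x)$ and real potential $W(x)$ make $e_b$ the generating functional for static condensate and density profiles. We take them to be bounded and Lipschitz. They may vanish.

The pair potential $V$ is even, Lipschitz and of finite range, with
\be
V\ge0,\qquad V(0)>0 .
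\ee
It need not be weak. It replaces the point repulsion of \cite{rivers}, which in three dimensions must be given a range if it is to have any effect in the quantum theory. We take $L\geq1$ and larger than twice that range.

The non-kinetic part of the GP equation is the operator
\be
\cF(x)=[b(x),\cU(\lambda)]=\lambda j(x)+\big(\lambda^2W+\lambda^4V*n_b\big)(x)\,b(x),
\label{force}
\ee
where $*$ denotes convolution. It will reappear in the correction of order $a^3$.

\section{The Cold Fermi Gas Model}

Now let $b$ be the Feshbach field of closed-channel molecules, coupled at zero range to atoms $c_\sigma$ of mass $m=M/2$ and chemical potential $\mu$. The model of \cite{gurarie,rivers} is
\be
H_{2f}=H_b(1)+\sum_{\sigma}\int dx\,c_\sigma^\dagger\,\xi\,c_\sigma
+\int dx\,\big[\Sigma\,n_b+g\,(b^\dagger c_\dn c_\up+c_\up^\dagger c_\dn^\dagger b)\big],
\qquad \xi=-\frac{\nabla^2}{2m}-\mu .
\label{H2f}
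\ee
We parametrise the detuning by the binding energy $E$ of one dimer:
\be
E=\frac1{ma^2},\qquad 2\mu=\mu_D-E,\qquad
\Sigma=g^2\int_0^\infty d\tau\,e^{-E\tau}m_\tau,\qquad
m_\tau=\frac1{L^3}\sum_{\bf k}e^{-2\tau\epsilon_{\bf k}} .
\ee
Here $\epsilon_{\bf k}$ is the atomic kinetic energy. The bare detuning is $\Sigma-E$, and the divergence of $\Sigma$ as $\ell\to0$ is its usual additive renormalisation.

On a finite lattice the $V$ term grows as the square of the particle number. All other terms grow at most linearly and change that number by a bounded amount. The spectrum is therefore discrete, and the eigenvalue equation shows inductively that ground states have finite moments of the particle number. All norms used below are thus finite before we bound them.

\subsection{The deep BEC regime}

As in \cite{rivers}, this is the limit $a\to0$ at fixed $g$. We also hold $m$, $\mu_D$ and $V$ fixed, together with the bounds and Lipschitz constants of $j$ and $W$. Constants $C,c>0$, and the symbols $O$ and $o$, depend on these data only. In particular they are {\it independent of $L$ and $\ell$}. All statements hold for $a\le a_0$, with $a_0$ independent of $L$, and for $\ell\le\ell_0(a,L)\le a$. They therefore hold for any limit point as $\ell\to0$, and then as $L\to\infty$.

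Let $p_\tau$ and $e^{-E\tau/2}q_\tau$ be the kernels of $e^{-\tau h}$ and $e^{-\tau\xi}$. In infinite continuous space they are Gaussians, and $M=2m$ gives
\be
q_\tau(x)^2=\bar m_\tau\,p_\tau(x),\qquad \bar m_\tau=(m/4\pi\tau)^{3/2}.
\label{galilei}
\ee
This identity expresses Galilean invariance: the centre of mass of two atoms propagates like a molecule. The subtracted self-energy is
\be
\Pi(d)=g^2\int_0^\infty d\tau\,\bar m_\tau e^{-E\tau}(1-e^{-\tau d})
=\frac{g^2m}{4\pi a}\Big(\sqrt{1+d/E}-1\Big)
=\eta\,d-\zeta\,d^2\,\Theta(d/E),
\label{Pi}
\ee
where $\Theta(u)=4/(1+\sqrt{1+u})^2$ and
\be
\eta=\frac{g^2m^2a}{8\pi},\qquad \zeta=\frac{g^2m^3a^3}{32\pi},\qquad z=\frac1{1+\eta}.
\label{coeffs}
\ee
The last quantity is the familiar closed-channel fraction \cite{duine,gurarie}.

\section{Gross-Pitaevskii equations for the exact ground state}

For $0\le s\le1$, define $H_s$ by making the replacements
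\be
g\to g_s=\sqrt s\,g,\qquad \Sigma\to s\Sigma,\qquad H_b(1)\to H_b(\lambda_s),\qquad \lambda_s^2=z(1+s\eta)
\ee
in (\ref{H2f}). Let $e(s)$ be its ground-state energy density. Then $e(1)=e_{2f}$. At $s=0$ the atoms decouple and have positive energy, so $e(0)=e_b(\sqrt z)$.

Let $\Psi$ be a normalised ground state of $H_s$, and put $\Omega=H_s-L^3e(s)\ge0$. We work with functions $Y(x)$ whose values are vectors in Fock space, with inner product $(Y,Y')=\overline{\langle Y(x)|Y'(x)\rangle}$ and norm $\|Y\|$. The central objects are
\be
B(x)=b(x)\Psi,\qquad D=\Omega+h,
\ee
where $h$ acts on the argument $x$. Thus $D\ge-\mu_D$ and $e^{-tD}Y=e^{-t\Omega}\,p_t*Y$.

For any operator $A$ we have $\Omega A\Psi=-[A,H_s]\Psi$. The choice $A=b(x)$ gives an exact GP equation,
\be
DB=-\cF\Psi-sJ,\qquad J(x)=\Sigma B(x)+\frac g{\sqrt s}\,c_\dn(x)c_\up(x)\Psi .
\label{GPexact}
\ee
The function $e(s)$ is continuous on $[0,1]$ and locally Lipschitz for $s>0$. For almost every $s$, the Hellmann-Feynman theorem gives
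\[
e'(s)=\re(B,J)+\frac{\eta}{1+s\eta}\,\re(B,\cF\Psi),
\]
since $\lambda\,\partial_\lambda\cU=\int dx\,(b^\dagger\cF+\cF^\dagger b)$ and $2\lambda_s'/\lambda_s=\eta/(1+s\eta)$. Eliminating $\cF\Psi$ by (\ref{GPexact}),
\be
(1+s\eta)\,e'(s)=\re(B,J-\eta DB).
\label{HF}
\ee

To find $J$ we take $A=c_\dn(y)c_\up(x)$, which gives
\[
(\Omega+\xi_x+\xi_y)\,c_\dn(y)c_\up(x)\Psi
=g_s\big[-\delta(x-y)B(x)+c_\dn^\dagger(x)c_\dn(y)B(x)+c_\up^\dagger(y)c_\up(x)B(y)\big].
\]
The operator on the left is positive. We write its inverse as an integral over imaginary time and set $y=x$. The divergence of the first term cancels against $\Sigma B$, leaving
\be
J=\Pi(D)B+\cX+\cR .
\label{J}
\ee
The Pauli exchange term is
\be
\cX=g^2\int_0^\infty d\tau\,e^{-\tau(E+\Omega)}X_\tau B,\qquad
(X_\tau Y)(x)=\sum_\sigma\iint dr\,dr'\,q_\tau(r)q_\tau(r')\,c_\sigma^\dagger(x+r)c_\sigma(x+r')Y(x+r).
\label{X}
\ee
The remainder
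\be
\cR=g^2\int_0^\infty d\tau\,e^{-E\tau}\Big[(m_\tau-\bar m_\tau)(1-e^{-\tau D})B+e^{-\tau\Omega}(m_\tau p_\tau-q_\tau^2)*B\Big]
\label{R}
\ee
measures the failure of (\ref{galilei}) on a finite lattice. On inserting (\ref{J}) and (\ref{Pi}) in (\ref{HF}), the term linear in $D$ cancels exactly:
\be
(1+s\eta)\,e'(s)=-\zeta\,\big(DB,\Theta(D/E)DB\big)+\re(B,\cX)+\re(B,\cR).
\label{flow}
\ee
This cancellation is the reason for our choice of $\lambda_s$.

To estimate what is left we need local particle numbers. With $n_f=\sum_\sigma c^\dagger_\sigma c_\sigma$ and $n=n_b+n_f/2$, let
\be
N(x)=1+\int dy\,e^{-|x-y|}n(y),\qquad N_f(x)=\int dy\,e^{-|x-y|}n_f(y),\qquad \|Y\|_k=\|N(x)^kY(x)\| .
\ee
For a real function $u$ we write $u_x=u(\cdot-x)$ and $b(u)=\int dy\,u(y)b(y)$, and similarly for the atoms. Let $\chi$ stand for $b$ or $c_\sigma$, with $\gamma_b=1$ and $\gamma_c=a^{1/2}$. Finally, let $\phi=\int_0^\infty d\tau\,e^{-E\tau}q_{2\tau}$, whose Fourier transform is $(2\epsilon_{\bf k}+E-\mu_D)^{-1}$.

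The Appendix proves that, for each $k\ge0$ and for $0\le\tau\le\delta\le1$, uniformly in $s$,
\begin{gather}
\|\Psi\|_k+\|B\|_k+\|DB\|_k\le C,\qquad \|J\|_k+\|N_f^{1/2}B\|_k\le Ca^{1/2},\qquad \|\cR\|_k\le Ca^4,\label{E1}\\
\|\chi(x+r)\,e^{-\tau\Omega}B(x)\|_k\le C\gamma_\chi e^{|r|},\label{E2}\\
\|\chi(x+r)\,[e^{-\tau\Omega}B-p_\delta*B](x)\|_k\le C\gamma_\chi e^{|r|}\delta^{1/4},\label{E3}\\
\|B(x+r)-B(x)\|_k\le C|r|e^{C|r|},\label{E4}\\
\|c_\up(x)\Psi+g_s\,c_\dn^\dagger(\phi_x)B(x)\|_k+\|c_\dn(x)\Psi-g_s\,c_\up^\dagger(\phi_x)B(x)\|_k\le Ca^{3/2}.\label{E5}
\end{gather}
The constants, and $a_0$, depend on $k$, but only finitely many $k$ are needed. Times $\tau>1$ cost at most a factor $e^{C\tau}$ in our bounds, and in the integrals they are always damped by $e^{-E\tau/2}$. Their contribution is exponentially small in $E$, and we omit it from now on.

By (\ref{X}), the exchange energy is
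\begin{align}
(B,\cX)&=g^2\int_0^\infty d\tau\,e^{-E\tau}\iint dr\,dr'\,q_\tau(r)q_\tau(r')\,(I_\up+I_\dn),\label{BX}\\
I_\sigma&=\big(c_\sigma(x+r)e^{-\tau\Omega}B(x),\;c_\sigma(x+r')B(x+r)\big).\nonumber
\end{align}
By (\ref{E2}), $|I_\sigma|\le Ca\,e^{2|r|+|r'|}$. The $\tau$ integral supplies a factor $1/E$, so $|(B,\cX)|\le Ca^3$. Since $0\le\Theta\le4$, the other two terms of (\ref{flow}) are $O(a^3)$ by (\ref{E1}). Integrating over $s$,
\be
\big|\,e_{2f}-e_b(\sqrt z)\,\big|\le Ca^3 .
\label{first}
\ee
This is our first result. Through order $a^2$, the Fermi gas has the static generating functional of simple bosons with
\be
V\to z^2V,\qquad W\to zW,\qquad j\to\sqrt z\,j,
\ee
whose mass and chemical potential are unchanged. All quantum fluctuations are included on both sides.

\section{Gross-Pitaevskii actions at order $a^3$}

We now evaluate the two leading terms of (\ref{flow}), writing $\langle\cdot\rangle_s$ for expectations in $\Psi$.

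For the first term we show that $DB$ carries little energy compared with $E$. Put $v=\lambda_s^2W+\lambda_s^4V*n$ and $Y=\lambda_sj\Psi+vB$. This differs from $\cF\Psi$ only by a term proportional to $(V*n_f)B$. By (\ref{GPexact}) and (\ref{E1}),
\be
\|DB+Y\|+\|\cF\Psi-Y\|\le Ca^{1/2}.
\ee
We have $(j\Psi,Dj\Psi)=\overline{j^*hj}\le C$, and
\[
(vB,DvB)=\re(v^2B,DB)-\tfrac12\big(B,[v,[v,D]]B\big).
\]
The conversion term in $H_s$ commutes with $n(y)$, and hence with $v$. Because $V$ and $W$ are Lipschitz, the hopping of particles contributes $O(N)$ to the double commutator, the operator $h$ contributes $O(N^2)$, and the source contributes $O(N^{1/2})$. Thus (\ref{E1}) gives $(Y,|D|Y)\le C$. Since $|\Theta(u)-1|\le C|u|$,
\be
\big(DB,\Theta(D/E)DB\big)=\overline{\langle\cF^\dagger\cF\rangle}_s+O(a^{1/2}).
\label{self}
\ee

For the exchange term, fix $0<\delta\le1$. The range $\tau>\delta$ in (\ref{BX}) is exponentially small. For $\tau\le\delta$ we make three replacements in each factor of $I_\up$.

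i) By (\ref{E3}), replace $e^{-\tau\Omega}B(x)$ with $b(p_{\delta,x})\Psi$, and $B(x+r)$ with $b(p_{\delta,x+r})\Psi$.

ii) Commute $c_\up$ through to $\Psi$ and apply (\ref{E5}). The smeared boson operators cost only a $\delta$-dependent constant, by (\ref{conv}) below.

iii) By (\ref{E4}) and the smoothness of $p_\delta$, move all boson arguments to $x$.

\noindent With $P(x)=b(p_{\delta,x})B(x)$ and $\|\phi\|_{L^2}^2\le Ca$, the outcome is
\be
I_\up=sg^2\big(c_\dn^\dagger(\phi_{x+r})P,\;c_\dn^\dagger(\phi_{x+r'})P\big)
+a\,e^{C(|r|+|r'|)}\big[O(\delta^{1/4})+O_\delta(a+|r|+|r'|)\big].
\label{Iup}
\ee
Anticommuting the two atomic operators turns the inner product into
\[
(\phi*\phi)(r-r')\,\|P\|^2-\big(c_\dn(\phi_{x+r'})P,\;c_\dn(\phi_{x+r})P\big).
\]
The second term is $O_\delta(a^5)e^{|r|+|r'|}$, by (\ref{E2}) and $\int dy\,e^{|y|}\phi(y)\le Ca^2$. In the first, (\ref{E2}) and (\ref{E3}) with $\chi=b$ give $\|P\|^2=\overline{\langle b^{\dagger2}b^2\rangle}_s+O(\delta^{1/4})$. The same holds for $I_\dn$.

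In (\ref{BX}), $r$ and $r'$ are of order $a$, so the errors add up to $a^3[O(\delta^{1/4})+O_\delta(a)]$. The leading term involves
\[
\int_0^\infty d\tau\,e^{-E\tau}\iint dr\,dr'\,q_\tau(r)q_\tau(r')(\phi*\phi)(r-r')
=\frac1{L^3}\sum_{\bf k}\frac1{(2\epsilon_{\bf k}+E-\mu_D)^3}=\frac{m^3a^3}{32\pi}\,[1+o(1)].
\]
Letting first $a\to0$ and then $\delta\to0$,
\be
(B,\cX)=2sg^2\zeta\,\overline{\langle b^{\dagger2}b^2\rangle}_s+o(a^3).
\label{exch}
\ee

Inserting (\ref{self}) and (\ref{exch}) in (\ref{flow}), we obtain, uniformly in the volume,
\be
e_{2f}=e_b(\sqrt z)+\frac{g^2m^3a^3}{32\pi}\int_0^1ds\;\overline{\big\langle\,2sg^2\,b^{\dagger2}b^2-\cF^\dagger\cF\,\big\rangle}_s+o(a^3).
\label{main}
\ee
Eq.~(\ref{main}) is our main result. Its correction involves boson observables only, and we may set $\lambda=1$ in $\cF$. Moreover, the states in which they are evaluated are approximate ground states of the simple Bose gas. The Appendix shows that
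\be
0\le L^{-3}\langle H_b(1)\rangle_s-e_b(1)\le Ca^{1/5}.
\label{near}
\ee

Suppose that the Bose gas is in a single phase. By this we mean that all states with bounded local moments and vanishing excess energy density have the same limiting correlation functions, once these are smeared and averaged over the volume. In a fixed box with a non-degenerate ground state this follows from the spectral gap. In infinite volume it is the assumption that no phases coexist which these correlations distinguish. By (\ref{E3}) the smearing can be removed from $b^{\dagger2}b^2$, and (\ref{main}) becomes
\be
e_{2f}=e_b(\sqrt z)+\frac{g^2m^3a^3}{32\pi}\;\overline{\big\langle\,g^2\,b^{\dagger2}b^2-\cF^\dagger\cF\,\big\rangle}_b+o(a^3),
\label{mainb}
\ee
with the expectation taken in the boson ground state. Eqs.~(\ref{first}), (\ref{main}) and (\ref{near}) do not need this assumption.

For $j=W=0$ we have $\int dx\,\cF^\dagger\cF=\sum_i(\sum_{k\ne i}V_{ik})^2$, where $V_{ik}=V(x_i-x_k)$. Eq.~(\ref{mainb}) then says that dimers have the ground-state energy of bosons with
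\be
H_{\rm eff}=\sum_i\frac{{\bf p}_i^2}{2M}
+\sum_{i<k}\Big[z^2V_{ik}+2\zeta\big(g^2\delta(x_i-x_k)-V_{ik}^2\big)\Big]
-2\zeta\sum_{i<k<l}\big(V_{ik}V_{il}+V_{ik}V_{kl}+V_{il}V_{kl}\big),
\label{Heff}
\ee
taken to first order in $\zeta$. The contact strength $2\zeta g^2=g^4m^3a^3/16\pi$ is the Born value of the exchange coupling \cite{gurarie,levinsen}. The attraction arises because a dimer that is repelled by its neighbours shifts weight into the open channel, where it does not feel them. In effective field theory it would appear as the trade of an energy-dependent term for a many-body force \cite{furnstahl}. It is distinct from the three-body exchange term of \cite{pieri}, whose analogue here is of order $g^6a^7$.

It follows that (\ref{first}) is optimal. Fix the box, and take $\mu_D$ outside the discrete set at which the ground-state particle number ${\cal N}$ jumps. The boson ground state is then unique and strictly positive, so (\ref{mainb}) applies, and $\overline{\langle\cF^\dagger\cF\rangle}_b>0$ for ${\cal N}\ge2$. The two corrections scale as $g^4$ and $g^2$, so their sum vanishes for at most one $g>0$.

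Nor can the second correction be absorbed in a pair potential. Dividing the box into cells within which $V\ge V(0)/2$ shows that $\sum_{i\ne k}V_{ik}\ge c_L{\cal N}^2$ for large ${\cal N}$. By the Schwarz inequality,
\be
\sum_i\Big(\sum_{k\ne i}V_{ik}\Big)^2\ge c_L^2\,{\cal N}^3 .
\ee
Bounded one- and two-body potentials contribute only $O({\cal N}^2)$, so no choice of them reproduces this term for all $\mu_D$.

When $\psi$ varies slowly over the range of $V$, the GP Lagrangian density associated with (\ref{Heff}) is
\begin{gather}
L_{GP}=i\psi^*\dot\psi-\frac{|\nabla\psi|^2}{2M}+\mu_D|\psi|^2-\frac{u_2}2|\psi|^4+u_3|\psi|^6,\label{LGP}\\
u_2=z^2u+2\zeta\Big(g^2-\int dx\,V^2\Big),\qquad u_3=\zeta u^2,\qquad u=\int dx\,V,\nonumber
\end{gather}
again to first order in $\zeta$. This one-field action takes the place of the two-field action of \cite{rivers}.

The coefficients can be checked in the {\it mean-field} approximation. For a uniform classical field with $|b|^2=\rho$, the fermion determinant gives the energy density $[\Pi(-\mu_D)-\mu_D]\rho+\frac12(u+2g^2\zeta)\rho^2$ to this order. For $\mu_D>0$ its minimum is
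\[
-\frac{\mu_D^2}{2z^2u}+\zeta\,(g^2\rho^2-u^2\rho^3)+o(a^3),\qquad \rho=\mu_D/u,
\]
which is (\ref{mainb}) with the operators replaced by numbers.

\section{Static Vortex Solutions}

Because $j$ is arbitrary, it can be given a phase that winds around chosen lines, so as to pin vortices there. Eq.~(\ref{first}) then compares the exact energies of these configurations, cores included.

It also compares their profiles. Let $j_1$ be a bounded Lipschitz test function, and suppose that the boson susceptibility in this direction is bounded by $K$. That is, at $\lambda=\sqrt z$ and for $|t|\le1$,
\[
e_b[j+tj_1]\ge e_b[j]+2t\sqrt z\,\re\overline{j_1^*\langle b\rangle_b}-Kt^2 .
\]
The variational principle gives $e_{2f}[j+tj_1]\le e_{2f}[j]+2t\,\re\overline{j_1^*\langle b\rangle_{2f}}$. Combining these inequalities with (\ref{first}) at $t=\pm a^{3/2}$, in the manner of Griffiths \cite{griffiths},
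\be
\Big|\re\overline{j_1^*\big(\langle b\rangle_{2f}-\sqrt z\,\langle b\rangle_b\big)}\Big|\le(C+K/2)\,a^{3/2}.
\ee

To compare with \cite{rivers} we pass, as they do, to the {\it mean-field} equation for one straight vortex. Let $\rho_0$ be the dimer density far from the core. The speed of sound $c_s$ that follows from (\ref{LGP}) satisfies $Mc_s^2=u_2\rho_0-6u_3\rho_0^2$. With $\psi=\sqrt{\rho_0}\,F(R)e^{i\varphi}$ and $R=Mc_sr$,
\be
F''+\frac{F'}R-\frac F{R^2}+2F(1-F^2)+\Gamma F(1-F^2)^2=0,\qquad
\Gamma=\frac{6u_3\rho_0^2}{Mc_s^2}\simeq\frac{3\eta}2\,\frac{Mc_s^2}{E}.
\label{vortex}
\ee
At given density and sound speed, compositeness enters only through $\Gamma=O(a^3)$.

The equation found in \cite{rivers} has instead an additional term $-F'^2F^3$, whose coefficient does not vanish as $a\to0$. Its origin can be identified. Write the Feshbach field as $\sqrt{\rho_0}(1+\epsilon)e^{i\theta}$ and put $G=\dot\theta+(\nabla\theta)^2/2M$. At $a=0$, the derivative terms of the full Lagrangian, and of the truncated one used in \cite{rivers}, are respectively
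\be
-\rho_0\Big[(1+\epsilon)^2G+\frac{(\nabla\epsilon)^2}{2M}\Big]
\qquad\text{and}\qquad
-\rho_0(1+2\epsilon)\Big[G+\frac{(\nabla\epsilon)^2}{2M}\Big].
\ee
They agree to second order in the fluctuations, which is why the Bogoliubov spectrum comes out correctly. They differ at third order.

In the truncated form the density is $\rho_0F^2$ with $F^2=1+2\epsilon$, and the quantum pressure appears as $F^2(\nabla\epsilon)^2$. Rewriting the action in terms of GP fields supplies the quantum pressure $(\nabla F)^2$ a second time. Varying the surplus term with respect to $F$ gives $-F\epsilon'^2=-F'^2F^3$. The same steps would produce this term for elementary bosons, so it does not signal compositeness. This is consistent with the caution expressed in \cite{rivers} about expanding in $\epsilon$ near the core.

\section{Conclusions}

We have compared a narrow-resonance Fermi gas with a gas of elementary bosons without approximating either. The comparison had two stages. First, once the field is rescaled by $\sqrt z$, the static generating functionals agree up to $O(a^3)$ per unit volume. This holds beyond the Bogoliubov approximation, for strong repulsion and in the thermodynamic limit. Second, the difference at order $a^3$ consists of Pauli exchange and the term $-\zeta\cF^\dagger\cF$, which contains a three-body attraction. Two fermions are thus a simple boson through second order in their size, and no further.

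The results have definite limits. They concern zero temperature and static sources, and we have not derived the time-dependent GP equation. We have neither assumed nor proved condensation. The dimer size tends to zero at fixed $g$ and fixed range of $V$, so broad resonances are not covered, nor are dimers much larger than that range. The condition $V(0)>0$ is used to control local densities. Finally, the coefficients in (\ref{main}) are explicit, but the constants in the error terms are not.

\section{Appendix}

Here we prove (\ref{E1})--(\ref{E5}) and (\ref{near}).

\subsection{Elementary bounds}

For a scalar kernel let $|u|_p=\|e^{\alpha|\cdot|}u\|_{L^p}$, with $\alpha$ fixed and as large as needed. Put $t_\ell=\max(t,\ell^2)$. Shifting the Fourier contour by a multiple of $i/\sqrt{t_\ell}$, and then periodising, gives the standard heat kernel bounds
\be
|\nabla^ip_t(x)|+|\nabla^iq_t(x)|\le C_\alpha\,t_\ell^{-(3+i)/2}\,e^{-\alpha|x|/\sqrt{t_\ell}},\qquad i=0,1,2,
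\label{heat}
\ee
for every $\alpha$ and $0<t\le4$. Hence $|\nabla^ip_t|_1\le Ct^{-i/2}$ and $|\nabla^ip_t|_2\le Ct^{-3/4-i/2}$, and likewise for $q_t$. Multiplying two of the bounds (\ref{heat}) gives
\be
\int dw\,e^{k|w|}\,\|q_\tau\,p_t(\cdot-w)\|_{L^2}\le C\min(t,\tau)^{-3/4}.
\label{product}
\ee

The weights $N$ and $N_f\le2N$ commute with all densities. Each changes by at most a factor $e^{|r|}$ when $x$ moves by $r$, and removing a particle lowers $N$ by at most a factor of two. The triangle and Schwarz inequalities therefore give
\be
\|u*Y\|_k\le|u|_1\|Y\|_k,\qquad \|b(u_x)Y(x)\|_k\le|u|_2\|Y\|_{k+1/2},\qquad \|B\|_k\le C\|\Psi\|_{k+1/2}.
\label{conv}
\ee
For the last of these, bound $n_b(x)N(x)^{2k}$ by $Cn(x)N(y)^{2k}$ and average over $|y-x|\le1$. The first and last bounds remain true with $N_f^{1/2}$ inserted on both sides.

Set $N_\chi=N$ for $\chi=b$ and $N_\chi=N_f$ for $\chi=c_\sigma$. In a convolution we may shift the averaged variable $x$, and then apply the Schwarz inequality with weight $e^{-|w+r|}$:
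\be
\|\chi(x+r)(u*Y)(x)\|_k\le\int dw\,|u(w)|e^{k|w|}\|\chi(x+w+r)Y(x)\|_k\le Ce^{|r|}\,|u|_2\,\|N_\chi^{1/2}Y\|_k .
\label{smear}
\ee
Similarly, since $|q_\tau|_1\le C$,
\be
\int dw\,e^{-|w|}\,\|c_\sigma(q_{\tau,x+w})Y(x)\|_k^2\le C\|N_f^{1/2}Y\|_k^2 .
\label{average}
\ee

The Pauli principle enters through two anticommutators. With $Q_\sigma(u)=\int dy\,u\,c_\sigma^\dagger b$, they are
\[
\{c_\sigma(u),c_\sigma^\dagger(u)\}=\|u\|_{L^2}^2,\qquad
\{Q_\sigma(u),Q_\sigma^\dagger(u)\}=\int dy\,u^2\,(n_b+c_\sigma^\dagger c_\sigma).
\]
The second is familiar from supersymmetric lattice models \cite{nicolai}. For any Fock vector $\Phi$, and with $\#$ denoting an operator or its adjoint, they imply
\be
\|N^kc_\sigma^\#(u)\Phi\|\le C\|u\|_{L^2}\|N^k\Phi\|,\qquad
\|N^kQ_\sigma^\#(u)\Phi\|^2\le C\int dy\,u(y)^2\,\|n(y)^{1/2}N^k\Phi\|^2 .
\label{pauli}
\ee
For $k=0$ this is immediate. In general, each of these operators, acting at $y$, changes $N=N(x)$ by $\pm\frac12e^{-|x-y|}$. Expand $(N\pm\frac12e^{-|x-y|})^k$ in its binomial series, which converges geometrically since $N\ge1$, and apply the case $k=0$ to each term.

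\subsection{Imaginary-time evolution}

For $0<t\le4$ we claim
\be
\|e^{-t\Omega}Y\|_k+t\,\|\Omega e^{-t\Omega}Y\|_k\le C\|Y\|_k,\qquad
\re(N^{2k}Y,DY)\ge-C\|Y\|_k^2 .
\label{semi}
\ee
We use the conjugation method of Combes, Thomas and Davies \cite{davies}, with $f=k\ln N(x)$. The conversion term and the potentials commute with $f$.

A hop of a particle at $y$ changes $f$ by $|\delta f|\le C\ell e^{-|x-y|}/N$. The sum of $\ell^{-2}|\delta f|^2$ over all hops of all particles is therefore bounded, however many particles there are. Adding or removing a molecule at $y$ changes $f$ by at most $Ce^{-|x-y|}/N$. Since $\int dy\,e^{-|x-y|}\|N^{-1}b(y)\Phi\|\le C\|\Phi\|$, conjugation changes the source term by a bounded operator, and its commutator with $f$ is bounded too. Schur's test then gives
\[
e^{\omega f}\Omega e^{-\omega f}=\Omega+\omega[f,\Omega]+S_\omega,\qquad \|S_\omega\|\le C,
\]
for complex $|\omega|\le1$.

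For $\omega=\pm i$ the left side is non-negative, so $\pm i[f,\Omega]\le\Omega+C$. Hence $T=N^k\Omega N^{-k}+3C$ has its numerical range in the sector $|\arg|\le\pi/4$. On the finite lattice it differs from $\Omega$ by an infinitesimally bounded operator, so it is m-sectorial. Such operators obey $\|e^{-tT}\|\le1$ and $\|Te^{-tT}\|\le C/t$, with an absolute constant \cite{kato}. This proves the first part of (\ref{semi}). The second follows from the same expansion, applied also to $h$, for which $|\delta f|\le k\ell$.

Next we show that atoms are rare. From $[c_\up,H_s]=\xi c_\up+g_sc_\dn^\dagger b$ we obtain Duhamel's formula
\be
c_\up(y)e^{-t\Omega}=e^{-t(\Omega+E/2)}c_\up(q_{t,y})
-g_s\int_0^td\tau\,e^{-\tau(\Omega+E/2)}\,Q_\dn(q_{\tau,y})\,e^{-(t-\tau)\Omega}.
\label{duhamel}
\ee
For $c_\dn$ the spins and the sign of $g_s$ are reversed. Apply (\ref{duhamel}) to $Y(x)$, multiply by $N(x)^k$, and take the $L^2$ norm in $y$ with weight $e^{-|x-y|}$. We use (\ref{average}), (\ref{pauli}), (\ref{semi}) and $\int d\tau\,e^{-E\tau/2}\tau^{-3/4}\le Ca^{1/2}$. The result is
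\be
\|N_f^{1/2}e^{-t\Omega}Y\|_k\le Ce^{-Et/2}\|N_f^{1/2}Y\|_k+Ca^{1/2}\|Y\|_{k+1/2}.
\label{rare}
\ee
Taking $Y=\Psi$ and $t=1$, and absorbing the first term,
\be
\|N_f^{1/2}\Psi\|_k\le Ca^{1/2}\|\Psi\|_{k+1/2}.
\label{rare0}
\ee

\subsection{The coupling to the atoms}

Let $A_k=\|DB\|_k+\|B\|_{k+1}$. We show that
\be
\|J\|_k\le Ca^{1/5}A_k .
\label{relative}
\ee
The essential point is that only one extra power of $N$ appears on the right, because one power is what the repulsion can control.

Integrating the derivative of $e^{-2tD}B$ gives
\be
B=\int_0^1dt\;p_t*B_t,\qquad B_t=e^{-t\Omega}\big[2e^{-tD}DB+e^{-(2-t)D}B\big].
\label{scales}
\ee
By (\ref{heat}), (\ref{conv}) and (\ref{semi}), $\|B_t\|_k\le CA_k$ and $\|B_t\|_{k+1}\le CA_k/t$. The Schwarz inequality then gives $\|B_t\|_{k+1/2}\le CA_k\,t^{-1/2}$.

With $u^w=q_\tau\,p_t(\cdot-w)$, we have
\[
X_\tau(p_t*Y)(x)=\sum_\sigma\int dw\;c_\sigma^\dagger(u^w_x)\,c_\sigma(q_{\tau,x})\,Y(x+w).
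\]
By (\ref{pauli}) and a shift of $x$, its norm $\|\cdot\|_k$ is at most
\[
C\sum_\sigma\int dw\,e^{k|w|}\,\|u^w\|_{L^2}\,\|c_\sigma(q_{\tau,x-w})Y(x)\|_k .
\]
We estimate this in two ways. The Schwarz inequality in $w$, with (\ref{average}), gives the first bound below. Using (\ref{pauli}) again, with (\ref{product}), gives the second:
\begin{align}
\|X_\tau(p_t*Y)\|_k&\le C\tau^{-3/4}\,t^{-3/4}\,\|Y\|_{k+1/2},\label{X1}\\
\|X_\tau(p_t*Y)\|_k&\le C\tau^{-3/4}\min(t,\tau)^{-3/4}\,\|Y\|_k .\label{X2}
\end{align}
In (\ref{scales}), use (\ref{X2}) for $t<t_0=\tau^{3/5}$ and (\ref{X1}) for $t>t_0$. Then
\[
\|X_\tau B\|_k\le C\tau^{-3/4}\big(\tau^{1/4}+t_0\,\tau^{-3/4}+t_0^{-1/4}\big)A_k\le C\tau^{-9/10}A_k .
\]
The singularity is integrable, and $\|\cX\|_k\le CE^{-1/10}A_k\le Ca^{1/5}A_k$.

Since $\|(1-e^{-\tau D})B\|_k\le C\tau A_k$, the integral in (\ref{Pi}) gives $\|\Pi(D)B\|_k\le CaA_k$.

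It remains to bound $\cR$. The kernel $\kappa_\tau=m_\tau p_\tau-q_\tau^2$ is even and has zero integral. A second-order Taylor expansion of $p_t$, with (\ref{heat}), gives
\be
|\kappa_\tau*p_t|_1\le C\tau_\ell^{-3/2}\min(1,\tau_\ell/t_\ell)\le C\tau^{-3/4}t^{-3/4}.
\label{kappa}
\ee
Also $\tau|m_\tau-\bar m_\tau|\le C\tau^{-1/2}$. By (\ref{R}) and (\ref{scales}),
\be
\|\cR\|_k\le CA_k\int d\tau\,e^{-E\tau}\Big[\tau|m_\tau-\bar m_\tau|+\int_0^1dt\,|\kappa_\tau*p_t|_1\Big]\le Ca^{1/2}A_k .
\label{Rbound}
\ee
This completes the proof of (\ref{relative}).

In fact $\cR$ is much smaller. The bounds just given allow us to let $\ell\to0$ under the integrals in (\ref{Rbound}), by dominated convergence. By (\ref{galilei}), only periodic images then contribute to the bracket, and they are $O(e^{-c/\tau})$ uniformly in $L\ge1$. The integral is then $O(e^{-c/a})$. Hence $\|\cR\|_k\le a^4A_k$ for $\ell\le\ell_0(a,L)$.

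\subsection{Local densities}

We now prove (\ref{E1}). The argument is a ground-state counterpart of Ruelle's superstability estimates \cite{ruelle}. Put $p=2k+3$ and ${\cal M}_p=\overline{\langle N^p\rangle}_s=\|\Psi\|_{p/2}^2$.

Since $V*n_b\le CN$, (\ref{conv}) gives $\|\cF\Psi\|_k+\|B\|_{k+1}\le C{\cal M}_p^{1/2}$. For small $a$, (\ref{GPexact}) and (\ref{relative}) then imply
\be
A_k\le C{\cal M}_p^{1/2},\qquad \|J\|_k\le Ca^{1/5}{\cal M}_p^{1/2}.
\label{AM}
\ee
Take the inner product of (\ref{GPexact}) with $N^{2k+1}B$. By (\ref{semi}), (\ref{conv}) and (\ref{AM}),
\be
\big(N^{2k+1}B,(V*n_b)B\big)\le C{\cal M}_{p-1}+Ca^{1/5}{\cal M}_p .
\label{coercive}
\ee
Choose $r_0>0$ so that $V\ge V(0)/2$ for $|x|\le2r_0$, and let $\nu_y$ count the molecules within $r_0$ of $y$. For $|x-y|\le r_0$ we have $(V*n_b)(x)\ge c\,\nu_y$ and $N(x)\ge c(1+\nu_y)$. Averaging over such $y$, the left side of (\ref{coercive}) is at least $c\,\overline{\langle\nu^{p-1}(\nu-1)\rangle}_s$. Thus $\overline{\langle\nu^p\rangle}_s$ obeys the bound (\ref{coercive}) as well.

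On the other hand, $N(x)\le1+C\int dy\,e^{-|x-y|}\nu_y+N_f(x)$. By (\ref{rare0}), $\overline{\langle N_f^p\rangle}_s\le Ca{\cal M}_p$. Minkowski's inequality therefore gives
\[
{\cal M}_p\le C\big(1+\overline{\langle\nu^p\rangle}_s+a{\cal M}_p\big)\le C{\cal M}_{p-1}+Ca^{1/5}{\cal M}_p .
\]
For small $a$ the last term can be absorbed. Since ${\cal M}_{p-1}\le{\cal M}_p^{1-1/p}$, it follows that ${\cal M}_p\le C$.

Consequently $A_k\le C$ and $\|B_t\|_k\le C$ for every $k$. We can now use (\ref{X1}) for all $t$, which gives $\|\cX\|_k\le Ca^{1/2}$ and so $\|J\|_k\le Ca^{1/2}$. By (\ref{rare0}) and (\ref{conv}), both $\|N_f^{1/2}B\|_k$ and $\|N_f^{1/2}\cF\Psi\|_k$ are $O(a^{1/2})$. This proves (\ref{E1}).

\subsection{Particles at close range}

By (\ref{GPexact}) and the last bounds, $\|N_f^{1/2}DB\|_k\le Ca^{1/2}$. Eqs.~(\ref{conv}), (\ref{semi}) and (\ref{rare}) propagate this in imaginary time, so for $t,\tau\le1$,
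\[
\|N_\chi^{1/2}e^{-\tau\Omega}B_t\|_k+\|N_\chi^{1/2}e^{-tD}DB\|_k\le C\gamma_\chi .
\]
Inserting (\ref{scales}) in (\ref{smear}), and using $\int_0^1dt\,|p_t|_2\le C$, proves (\ref{E2}).

For (\ref{E3}) we apply (\ref{smear}) to the identity
\[
e^{-\tau\Omega}B-p_\delta*B=\int_0^1dt\,(p_t-p_{t+\tau+\delta})*e^{-\tau\Omega}B_t-\int_0^\tau dt\;p_\delta*e^{-tD}DB .
\]
The first term involves $\int_0^1dt\,\min(t^{-3/4},\delta t^{-7/4})\le C\delta^{1/4}$, and the second involves $\tau\delta^{-3/4}\le\delta^{1/4}$. Eq.~(\ref{E4}) follows from (\ref{scales}) and $|\nabla p_t|_1\le Ct^{-1/2}$.

For (\ref{E5}), apply (\ref{duhamel}) to $\Psi$ and let $t\to\infty$:
\be
c_\up(x)\Psi=-g_s\int_0^\infty d\tau\,e^{-E\tau/2}\,e^{-\tau\Omega}\,Q_\dn(q_{\tau,x})\Psi .
\label{cPsi}
\ee
We simplify $e^{-\tau\Omega}Q_\dn(q_{\tau,x})\Psi$ in three steps, each with an error of at most $C\tau^{-1/4}$ in $\|\cdot\|_k$.

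i) Replace $Q_\dn(q_{\tau,x})\Psi$ with $c_\dn^\dagger(q_{\tau,x})B(x)$. By (\ref{scales}), the difference is $\int_0^1dt\int dw\,c_\dn^\dagger(\tilde u^w_x)B_t(x+w)$, where $\tilde u^w=q_\tau[p_t(\cdot-w)-p_t(w)]$. By (\ref{heat}) and (\ref{product}), $\int dw\,e^{k|w|}\|\tilde u^w\|_{L^2}$ is at most $Ct^{-3/4}$ for $t\le\tau$, and at most $C\tau^{-1/4}t^{-1/2}$ for $t>\tau$. Now use (\ref{pauli}).

ii) Move $e^{-\tau\Omega}$ to the right, using the adjoint form of (\ref{duhamel}),
\[
e^{-\tau\Omega}c_\dn^\dagger(q_{\tau,x})=e^{-E\tau/2}c_\dn^\dagger(q_{2\tau,x})e^{-\tau\Omega}
+g_s\int_0^\tau dt\,e^{-Et/2}e^{-(\tau-t)\Omega}\,Q_\up^\dagger(q_{\tau+t,x})\,e^{-t\Omega}.
\]
Acting on $B(x)$, the integral is at most $C\tau\cdot\tau^{-3/4}$, by (\ref{pauli}) and (\ref{E2}).

iii) Replace $e^{-\tau\Omega}B$ with $B$. The difference is $e^{-\tau\Omega}(B-p_\tau*B)+(e^{-\tau D}-1)B$, which is $O(\tau^{1/2})$ by (\ref{scales}) and (\ref{heat}). The creation operator multiplies this by $C\tau^{-3/4}$.

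What remains in (\ref{cPsi}) is $-g_sc_\dn^\dagger(\phi_x)B(x)$, with an error $C\int d\tau\,e^{-E\tau/2}\tau^{-1/4}\le Ca^{3/2}$. The other spin is treated in the same way. This proves (\ref{E5}).

\subsection{The state of the molecules}

To prove (\ref{near}), hold $\lambda=\lambda_s$ fixed and switch off the coupling to the atoms, together with its counterterm. The derivative of the energy density is then $\re(B,J)$, which is $O(a^{1/5})$ by (\ref{AM}) and the moment bound. Hence $e(s)=e_b(\lambda_s)+O(a^{1/5})$.

The same argument applies to $H_s-\frac12H_b(\lambda_s)$, in which $h$, $j$, $W$ and $V$ are halved. Indeed, the proofs of (\ref{relative}) and of the moment bound did not use $M=2m$. The only change is that $\kappa_\tau$ acquires an integral of size $O(\tau^{-1/2})$, which leaves the final bound in (\ref{kappa}) intact. This Hamiltonian therefore has ground-state energy density $\frac12e_b(\lambda_s)+O(a^{1/5})$. Using $\Psi$ as a trial state for it,
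\[
e(s)-\tfrac12L^{-3}\langle H_b(\lambda_s)\rangle_s\ge\tfrac12e_b(\lambda_s)-Ca^{1/5}.
\]
Thus $L^{-3}\langle H_b(\lambda_s)\rangle_s\le e_b(\lambda_s)+Ca^{1/5}$. Finally, $\lambda_s=1+O(a)$, and the local moments are bounded both in $\Psi$ and in the boson ground states. We may therefore replace $\lambda_s$ by $1$ on both sides, which gives (\ref{near}).

\end{document}
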